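\documentclass{amsart}
\usepackage{amssymb}
\usepackage[margin=30mm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{theorem*}{Theorem}
\newtheorem*{theoremA}{Theorem A}
\newtheorem*{theoremB}{Theorem B}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{construction}[theorem]{Construction}
\newtheorem*{example*}{Example}
\newtheorem*{question*}{Question}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\ud}{\,\mathrm{d}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\Aff}{\mathrm{Aff}}

\title{The Erd\H{o}s sumset theorem for balls in non-amenable groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
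Moreira, Richter and Robertson asked whether every set of positive upper density along balls in a finitely generated non-amenable group contains a product of two infinite sets. We show that the answer is negative, even for sets of lower density arbitrarily close to one in a finitely presented group with trivial amenable radical. We also show that it is positive for every acylindrically hyperbolic group and every finite generating set.
\end{abstract}

\maketitle

A recurring aim of ergodic Ramsey theory is to decide which infinite configurations a set must contain merely because it is large. The model result is the following theorem from \cite{MRR}, which for the integers confirmed a conjecture of Erd\H{o}s. We call $BC$ an \emph{infinite product set} if both $B$ and $C$ are infinite.

\begin{theorem*}[Moreira--Richter--Robertson]
In a countably infinite amenable group, every set of positive upper density along a two-sided F\o lner sequence contains an infinite product set.
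\end{theorem*}

For the integers, shorter proofs were given in \cite{Host} and \cite{KMRRshort}. The theorem was extended to any number of summands in \cite{KMRR}, and that extension was carried over to countable abelian groups in \cite{LiSu}. For related results in amenable groups, see \cite{CM} and \cite{MPP}. These works rely on an invariant mean. In a non-amenable group there is none, but one can still measure a set by its proportion in large balls. The following is among the open problems at the end of \cite{MRR}, where even the case of the free group is left open.

\begin{question*}
Let $G$ be a non-amenable group with a finite symmetric generating set. Does every subset of positive upper density along the balls of the word metric contain an infinite product set?
\end{question*}

One difficulty is that such a set can live on a very sparse set of scales.

\begin{example*}
In the free group on $a$ and $b$, let $A$ be the union of the spheres of radii $2n_1<2n_2<\dots$. Its upper density is at least $2/3$, however fast the $n_j$ grow. If they grow fast, simple random walk spends a vanishing proportion of its time in $A$, so the random walk densities used for product sets in \cite{BF,Bj} do not detect $A$. Nevertheless, the elements $x_j=a^{n_j}b^{n_j}$ lie on a horosphere and satisfy $|x_i^{-1}x_j|=2\max(n_i,n_j)$ for $i\ne j$. Hence $A$ contains $\{x_i^{-1}: i\text{ odd}\}\cdot\{x_j: j\text{ even}\}$.
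\end{example*}

Our first result answers the question negatively, with sets that are large at \emph{every} scale.

\begin{theoremA}
There are an infinite finitely presented group $G$ without nontrivial amenable normal subgroups and a finite symmetric generating set of $G$ with the following property. For every $\varepsilon>0$, some subset of $G$ of lower density at least $1-\varepsilon$ contains no infinite product set.
\end{theoremA}

The density is optimal, since upper density one always suffices (Remark~\ref{rem:one}). We also obtain counterexamples in $\Gamma\times H$, where $\Gamma$ is a fixed metabelian group and $H$ is any finitely generated group. In the other direction, the horospheres of the example lead to a positive answer for a large class of groups.

\begin{theoremB}
Let $G$ be an acylindrically hyperbolic group with an arbitrary finite symmetric generating set. Then every subset of $G$ of positive upper density contains an infinite product set.
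\end{theoremB}

This covers non-abelian free groups, non-elementary hyperbolic and relatively hyperbolic groups, mapping class groups of closed surfaces of genus at least two, and $\mathrm{Out}(F_n)$ for $n\geq 2$; see \cite{Osin}. We assume nothing about geodesics in the word metric. Two factors cannot be replaced by three, even in a free group (Example~\ref{ex:three}). Together, our results also show that the answer to the question can depend on the generating set (Corollary~\ref{cor:gen}).

Theorem B is deduced from a sumset theorem for hyperfinite equivalence relations, Theorem~\ref{thm:rel}, which may be useful elsewhere. Replacing a non-amenable group by an amenable horospherical equivalence relation is an idea of Bowen and Nevo \cite{BN}, who used it to prove ergodic theorems. We obtain our relation from a local limit of balls in the sense of \cite{BS}.

\medskip\noindent\textbf{Organization.}
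Section~\ref{sec:orders} gives a criterion for a graph to contain an infinite complete bipartite graph, and Section~\ref{sec:rel} verifies it for hyperfinite relations. Section~\ref{sec:shadows} contains the geometric input for Theorem B, which is proved in Section~\ref{sec:positive}. Sections~\ref{sec:balls} and~\ref{sec:negative} prove Theorem A and can be read first.

\medskip\noindent\textbf{Terminology \& assumptions.}
Generating sets $S$ are finite and symmetric and contain the identity $e$. Thus $S^n$ is the ball of radius $n$ for the word length $|\cdot|$. The \textbf{upper} and \textbf{lower density} of $A\subset G$ are the upper and lower limits of $|A\cap S^n|/|S^n|$. Hilbert spaces are real. A \textbf{mean} $m$ on a set $V$ is a positive normalized functional on $\ell^\infty(V)$, and it is \textbf{diffuse} if it vanishes on finite sets. We identify $m$ with a probability measure on $\beta V$, and subsets of $V$ with clopen subsets of $\beta V$. Then $\ell^\infty(V)$ is dense in $L^2(m)$. Bounded functions on $V$ with values in a Hilbert space are integrated in the weak sense. A family of sets is \textbf{laminar} if any two members are nested or disjoint.

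\section{The two orders of integration}\label{sec:orders}

Fubini's theorem fails for means. In this section we show that a small part of it is enough to produce infinite configurations. Fix a diffuse mean $m$ on a countable set $V$, a set $E\subset V\times V$, and $f=\one_E$. For bounded $\Phi$ on $V\times V$, write
\[
I_1\Phi=\int\!\!\int\Phi(u,v)\ud m(v)\ud m(u),\qquad
I_2\Phi=\int\!\!\int\Phi(u,v)\ud m(u)\ud m(v).
\]
In $\mathcal K=\mathbb R\oplus L^2(m)$, consider the vectors $\xi(u)=(1,f(u,\cdot))$ and $\eta(v)=(1,f(\cdot,v))$, and put
\begin{equation}\label{eq:D}
D_i=I_i\big(f(u,v)\,\xi(u)\otimes\eta(v)\big)\in\mathcal K\otimes\mathcal K\qquad(i=1,2).
\end{equation}

\begin{proposition}\label{prop:criterion}
If $I_1f>0$ and $D_1=D_2$, then $U\times W\subset E$ for some infinite $U,W\subset V$.
\end{proposition}

As in the Kronecker dichotomy of Furstenberg--Zimmer theory, we work with Hilbert--Schmidt kernels. Given a finite partition of $V$, take the step function whose value on a product $X\times Y$ of non-null cells is $I_i(f\one_{X\times Y})/(m(X)m(Y))\in[0,1]$. These functions form a martingale indexed by the partitions. Its limit $K_i\in L^2(m\otimes m)$ satisfies $0\le K_i\le1$ and
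\[
\langle K_i,\varphi\otimes\psi\rangle=I_i(f\cdot\varphi\otimes\psi)\qquad(\varphi,\psi\in\ell^\infty(V)).
\]
By continuity, for all $\varphi,\psi\in L^2(m)$,
\begin{equation}\label{eq:K}
\langle K_1,\varphi\otimes\psi\rangle=\big\langle\varphi,\ u\mapsto\langle f(u,\cdot),\psi\rangle\big\rangle,
\end{equation}
and the symmetric formula holds for $K_2$.

The next lemma is a directed version of the extraction lemma of Zhang and Zhuge \cite[Lemma 2.5]{ZZ}, whose method goes back to \cite{MRR,KMRR}. We include a proof.

\begin{lemma}\label{lem:extract}
If $\langle K_1,K_2\rangle>0$, then $U\times W\subset E$ for some infinite $U,W\subset V$.
\end{lemma}

\begin{proof}
Call a pair $(X,Y)$ of subsets of $V$ \emph{admissible} if $\int_{X\times Y}K_1K_2>0$. For such a pair, let
\[
\psi(q)=\one_Y(q)\int_XK_1(p,q)K_2(p,q)\ud m(p).
\]
Since $K_2\le1$, we have $\langle K_1,\one_X\otimes\psi\rangle\ge\|\psi\|^2>0$. By \eqref{eq:K} and diffuseness, infinitely many $u\in X$ satisfy $\langle f(u,\cdot),\psi\rangle>0$. This inequality says exactly that $(X,\{v\in Y:(u,v)\in E\})$ is admissible. Symmetrically, for infinitely many $v\in Y$ the pair $(\{u\in X:(u,v)\in E\},Y)$ is admissible.

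Start from $(V,V)$ and alternate these two steps, always choosing a new point. The chosen points $u$ and $v$ form the required sets.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:criterion}]
Let $P$ be the orthogonal projection of $L^2(m)$ onto the closure of the space of functions $u\mapsto\langle\xi(u),a\rangle$ with $a\in\mathcal K$. Define $P'$ in the same way from $\eta$. Both projections fix the constants. By \eqref{eq:K} and its counterpart,
\[
K_1=(P\otimes\mathrm{id})K_1,\qquad K_2=(\mathrm{id}\otimes P')K_2.
\]
Pairing $D_1=D_2$ with elementary tensors gives $(P\otimes P')K_1=(P\otimes P')K_2$. Consequently,
\[
\langle K_1,K_2\rangle=\langle K_1,(P\otimes P')K_2\rangle=\|(P\otimes P')K_1\|^2
\ge\langle K_1,\one\otimes\one\rangle^2=(I_1f)^2>0,
\]
and Lemma~\ref{lem:extract} applies.
\end{proof}

\section{The sumset theorem for hyperfinite equivalence relations}\label{sec:rel}

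Let $R_1\subset R_2\subset\cdots$ be measure-preserving Borel equivalence relations with finite classes on a standard probability space $(X,\mu)$. Let $R$ be their union. We write $[x]_n$ and $[x]$ for the classes of $R_n$ and $R$, and $E_x=\{y:(x,y)\in E\}$ for $E\subset R$.

\begin{theorem}\label{thm:rel}
Suppose that all classes of $R$ are infinite. If $E\subset R$ is Borel and
\[
\limsup_{n\to\infty}\int_X\frac{|E_x\cap[x]_n|}{|[x]_n|}\ud\mu(x)>0,
\]
then $U\times W\subset E$ for some infinite subsets $U,W$ of a single class.
\end{theorem}

We shall regard the tensors \eqref{eq:D} as sections of a field of Hilbert spaces and prove that they agree by expanding a square. Tensor-valued moments are used in a similar way to prove invariance of stationary measures in \cite{Bj} and, for Hilbert bundles, in \cite{Ed}.

\begin{proof}
Let $f=\one_E$, and let $p_n(x,\cdot)$ be the uniform probability on $[x]_n$. After passing to a subsequence, we have the following properties.
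\begin{enumerate}
\item[(a)] If $(x,y)\in R$, then $p_n(x,y)\to0$, and $p_n(x,\cdot)=p_n(y,\cdot)$ for all large $n$.
\item[(b)] For every bounded Borel function $\Phi$ on $R$,
\[
\int\sum_y\Phi(x,y)p_n(x,y)\ud\mu(x)=\int\sum_y\Phi(y,x)p_n(x,y)\ud\mu(x).
\]
\item[(c)] For $\Phi=f$, these integrals converge to some $\delta>0$.
\end{enumerate}
Here (b) holds because $R_n$ preserves $\mu$. A \emph{thinning} replaces each $p_n$ by a finite convex combination of $p_n,p_{n+1},\dots$. Thinning preserves (a)--(c), as well as every limit of averages that already exists.

\emph{Choice of means.} Let $\Phi$ be a bounded Borel function of $k+1$ equivalent points. We claim that, after thinning and discarding an invariant null set, the limit
\begin{equation}\label{eq:limit}
\lim_{n\to\infty}\sum_y\Phi(x_1,\dots,x_k,y)\,p_n(x_1,y)
\end{equation}
exists for all equivalent $x_1,\dots,x_k$. Indeed, the classes are enumerated by countably many Borel maps, so we have to treat countably many uniformly bounded sequences of functions on $X$. Weak compactness and Mazur's lemma, applied in a weighted direct sum of copies of $L^2(\mu)$, give a thinning along which they all converge in $L^2$. A subsequence converges almost everywhere, and the saturation of a null set is null. The limit \eqref{eq:limit} is again bounded and Borel.

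We apply the claim finitely many times, as specified below. We then let $m_x$ be the limit of $p_n(x,\cdot)$ along a fixed free ultrafilter. By (a), this is a diffuse mean on $[x]$ that depends only on the class. Each limit \eqref{eq:limit} is an integral against it.

Use the notation of Section~\ref{sec:orders} on each class, and put
\[
\Phi_j(u,v)=f(u,v)\,\langle\xi(u)\otimes\eta(v),D_j\rangle\qquad(j=1,2).
\]
The functions $\langle\xi(u),\xi(u')\rangle$ and $\langle\eta(v),\eta(v')\rangle$ are obtained from $f$ by one integration each. The function $\Phi_j$ is obtained from
\[
f(u,v)f(u',v')\langle\xi(u),\xi(u')\rangle\langle\eta(v),\eta(v')\rangle
\]
by two integrations. Finally, $I_if$ and $I_i\Phi_j$ take two integrations each. We apply the claim to these integrations in the order listed, so that all of them are limits of the form \eqref{eq:limit}.

\emph{Exchange of the order on average.} Let $\Phi\in\{f,\Phi_1,\Phi_2\}$ and $\Psi(u)=\int\Phi(u,v)\ud m_u(v)$. Applying (b) to $(x,y)\mapsto\Psi(y)$ and using dominated convergence, we find
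\[
\int I_1\Phi\ud\mu=\int\Psi\ud\mu=\lim_n\int\sum_y\Phi(x,y)p_n(x,y)\ud\mu(x).
\]
In the same way,
\[
\int I_2\Phi\ud\mu=\lim_n\int\sum_y\Phi(y,x)p_n(x,y)\ud\mu(x).
\]
The two expressions agree by (b). Since $I_i\Phi_j=\langle D_i,D_j\rangle$, it follows that
\[
\int\|D_1-D_2\|^2\ud\mu=\int(I_1\Phi_1-I_2\Phi_1)\ud\mu-\int(I_1\Phi_2-I_2\Phi_2)\ud\mu=0.
\]
Moreover, $\int I_1f\ud\mu=\delta>0$ by (c). Thus some class satisfies the hypotheses of Proposition~\ref{prop:criterion}.
\end{proof}

\section{Disjoint shadows in acylindrically hyperbolic groups}\label{sec:shadows}

An isometric action is \textbf{acylindrical} if for every $\varepsilon>0$ there are $R,N$ such that, for any two points at distance at least $R$, at most $N$ group elements move both by at most $\varepsilon$. A group is \textbf{acylindrically hyperbolic} if it has a non-elementary acylindrical action on a hyperbolic space. We use this hypothesis only through the following statement.

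\begin{proposition}\label{prop:shadows}
Let $G$ be acylindrically hyperbolic. There are a laminar family $\cL$ of subsets of $G$, a finite set $F\subset G$, and $c\in(0,1]$ with the following property. For every finite $Y\subset G$ there are at least $c|Y|$ pairwise disjoint sets $L\in\cL$, each admitting a point $y\in Y$ such that
\begin{equation}\label{eq:absorb}
\text{for all }u,v\in G\text{ there is }f\in F\text{ with }yfu,\ yfv\in L.
\end{equation}
\end{proposition}

The proof combines the familiar extension argument (see \cite{Yang}) with a count of leaves. Related separation arguments appear in the growth estimates of \cite{FS,Fuj} and in the supporting hyperplane theorem of \cite{Hut}. We need three published results.
\begin{itemize}
\item Every acylindrically hyperbolic group has a non-elementary acylindrical action on a quasi-tree, that is, a graph quasi-isometric to a tree \cite[Theorem 1.2]{Bal}.
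\item Every quasi-tree is $(1,\kappa)$-quasi-isometric to a simplicial tree for some $\kappa$ \cite{Kerr}.
\item A non-elementary acylindrical action on a hyperbolic space has infinitely many loxodromic elements with pairwise disjoint pairs of fixed points on the boundary \cite[Theorem 1.1]{Osin}.
\end{itemize}

\begin{proof}[Proof of Proposition~\ref{prop:shadows}]
Pull back the metric of the quasi-tree by an orbit map to a left-invariant pseudometric $d$ on $G$. There is a map $\psi$ from $G$ to the vertices of a tree $T$ such that
\[
|d_T(\psi x,\psi y)-d(x,y)|\le\kappa\qquad(x,y\in G).
\]
The Gromov products $(x|y)_z=\frac12(d(x,z)+d(y,z)-d(x,y))$ differ from those in $T$ by at most $3\kappa/2$. Hence
\begin{equation}\label{eq:hyp}
(x|z)_e\ge\min\{(x|y)_e,(y|z)_e\}-3\kappa.
\end{equation}

Take three loxodromic elements $\gamma_1,\gamma_2,\gamma_3$ as above. The Gromov products at $e$ of distinct elements among the six $\gamma_i^{\pm n}$ are bounded by a constant $D$ independent of $n$. Fix an integer $M\ge D+5\kappa$, and let $R,N$ be the acylindricity constants for $\varepsilon=3M+3\kappa$. Choose $n$ so large that $a_i=\gamma_i^n$ satisfies
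\[
\ell_i:=d(e,a_i)>\max(R,2M+\kappa)\qquad(i=1,2,3).
\]
Put $F=\{a_ia_j:1\le i,j\le3\}$. Fix a root $o$ of $T$, and let $\cL$ consist of the \emph{shadows}
\[
L_\tau=\{x\in G:\tau\in[o,\psi x]\}
\]
of the vertices $\tau$. This family is laminar. We may assume that $Y$ is nonempty.

\emph{Step 1: Two shadows for each point.} Let $y\in Y$. The three segments $[\psi y,\psi(ya_i)]$ have length greater than $2M$, and any two overlap in length at most $M$. So $[\psi y,o]$ overlaps at most one of them in length greater than $M$. Choose two indices $i$ for which this overlap is at most $M$. For each, let $\tau(y,i)$ be the vertex of $[\psi y,\psi(ya_i)]$ at distance $M$ from $\psi(ya_i)$.

The edge from $\tau(y,i)$ towards $o$ is also the edge towards $\psi y$. Therefore
\begin{equation}\label{eq:shadow}
L_{\tau(y,i)}=\{x\in G:\tau(y,i)\in[\psi y,\psi x]\},
\end{equation}
and neither of the two vertices chosen for $y$ is an ancestor of the other.

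\emph{Step 2: These shadows satisfy \eqref{eq:absorb}.} By \eqref{eq:hyp}, for each $u\in G$ at most one index $j$ has $(a_j^{-1}|u)_e>D+3\kappa$. Given $u$ and $v$, choose $j$ that is exceptional for neither. Then
\[
(a_j|a_ju)_e=\ell_j-(a_j^{-1}|u)_e>D+3\kappa.
\]
Since $(a_i^{-1}|a_j)_e\le D$, inequality \eqref{eq:hyp} gives
\[
(y\,|\,ya_ia_ju)_{ya_i}=(a_i^{-1}|a_ju)_e\le D+3\kappa.
\]
Thus $[\psi y,\psi(ya_ia_ju)]$ passes within $M$ of $\psi(ya_i)$, and so it contains $\tau(y,i)$. By \eqref{eq:shadow}, $ya_ia_ju\in L_{\tau(y,i)}$. The same holds for $v$.

\emph{Step 3: Many of the chosen vertices are distinct.} Suppose that $\tau(y,i)=\tau(y',i)=\tau$. Let $p,p'$ be the points of $[\tau,o]$ nearest to $\psi y,\psi y'$. They are within $M$ of $\psi y$ and $\psi y'$, respectively. Their distances from $\tau$ lie in $[\ell_i-\kappa-2M,\ \ell_i+\kappa-M]$, so $d_T(p,p')\le M+2\kappa$. It follows that
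\[
d(y,y')\le3M+3\kappa=\varepsilon,\qquad d(ya_i,y'a_i)\le2M+\kappa\le\varepsilon.
\]
By acylindricity, there are at most $N$ possibilities for $y^{-1}y'$. Hence at least $2|Y|/(3N)$ distinct vertices have been chosen.

\emph{Step 4: Counting leaves.} Let $T'$ be the union of the geodesics from $o$ to the chosen vertices, and let $k$ be the number of its vertices without children. These leaves are chosen vertices with pairwise disjoint shadows.

Call a vertex \emph{branching} if it has at least two children in $T'$. At most $2k$ edges lead from a branching vertex to a child. By Step 1, every chosen vertex has a proper branching ancestor within distance $\lambda=\lceil2\max_i\ell_i+2\kappa\rceil$. The vertex is determined by its distance from the nearest such ancestor and by the first edge of the path from that ancestor. Therefore $2|Y|/(3N)\le2\lambda k$, and we can take $c=1/(3N\lambda)$.
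\end{proof}

\section{The sumset theorem for acylindrically hyperbolic groups}\label{sec:positive}

We now cut a large ball into nested blocks, in each of which the graph $\{(x,x'):x^{-1}x'\in A\}$ is dense, and pass to a limit.

\begin{proof}[Proof of Theorem B]
Let $A$ have positive upper density. Take $\cL,F,c$ from Proposition~\ref{prop:shadows}, and choose $r\geq1$ with $F\subset S^r$. Since $|S^{n+1}|\le|S||S^n|$, the upper density along even radii is also positive. So there are $\delta>0$ and $r\le s_1<s_2<\cdots$ with $|A\cap S^{2s_j}|\ge\delta|S^{2s_j}|$.

\emph{Blocks at one scale.} Let $s=s_j$ and $t\ge s+r$. Apply Proposition~\ref{prop:shadows} to $Y=S^{t-s-r}$. For each resulting set $L$, property \eqref{eq:absorb} with $u,v\in S^s$ gives
\begin{gather}
|L\cap S^t|\ge|S^s|/|F|,\label{eq:size}\\
\#\{(x,x')\in(L\cap S^t)^2:x^{-1}x'\in A\cap S^{2s}\}\ge|A\cap S^{2s}|.\label{eq:pairs}
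\end{gather}
For \eqref{eq:pairs}, write each element of $A\cap S^{2s}$ as $u^{-1}v=(yfu)^{-1}(yfv)$. Summing \eqref{eq:size} over $L$ in the case $t=2s$ yields
\begin{equation}\label{eq:growth}
|S^{2s}|\ge c_1|S^s|^2,\qquad c_1=\frac{c}{|F||S^r|}.
\end{equation}

Return to general $t$, and put $K=2|S^r|/c$. Since $|S^t|\le|Y||S^r||S^s|$, there are at least $2|S^t|/(K|S^s|)$ disjoint sets $L\cap S^t$. At least half of them have at most $K|S^s|$ elements. Call these the \emph{blocks of level $j$}. By \eqref{eq:pairs} and \eqref{eq:growth}, the number of pairs $(x,x')$ that lie in a common block of level $j$ and satisfy $x^{-1}x'\in A\cap S^{2s_j}$ is at least
\begin{equation}\label{eq:total}
c_2|S^t||S^{s_j}|,\qquad c_2=\delta c_1/K.
\end{equation}
The constants $K$ and $c_2$ depend on neither $j$ nor $t$.

\emph{All scales together.} Fix $t$, and use the levels $j$ with $s_j+r\le t$. For every $j\geq 1$ and $x,x'\in G$, write $x\sim_jx'$ if $x=x'$ or both lie in one block of level at most $j$. By laminarity, $\sim_j$ is an equivalence relation whose classes are blocks or singletons. In particular, they have at most $K|S^{s_j}|$ elements.

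The sequence $\omega_t=(\sim_j)_j$ belongs to the compact metrizable space $\Omega$ of increasing sequences of equivalence relations on $G$. The group acts on $\Omega$ by left translation. Let $\mu_\infty$ be a weak* limit point, as $t\to\infty$, of
\[
\mu_t=\frac1{|S^t|}\sum_{x\in S^t}\delta_{x^{-1}\omega_t}.
\]
The map $\omega\mapsto g^{-1}\omega$ sends the clopen set $\{e\sim_jg\}$ onto $\{e\sim_jg^{-1}\}$. Between these sets it preserves $\mu_t$, because $x\mapsto xg$ is a bijection from $\{x\in S^t:x\sim_jxg\}$ to $\{x\in S^t:x\sim_jxg^{-1}\}$. Hence it also preserves $\mu_\infty$ between them. The bounds on the sizes of the classes are closed conditions and so hold $\mu_\infty$-almost surely.

To make the action free, let $\mu$ be the product of $\mu_\infty$ and the Bernoulli measure on $[0,1]^G$. Let $X$ be the invariant conull set on which the labels are distinct and the size bounds hold. On $X$, define
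\[
R_j=\{(x,g^{-1}x):e\sim_jg\text{ in }x\},\qquad R=\bigcup_jR_j,\qquad E=\{(x,g^{-1}x)\in R:g\in A\}.
\]
The $R_j$ are increasing measure-preserving equivalence relations with finite classes. The functions
\[
\varphi_j(x)=\frac{|E_x\cap[x]_j|}{K|S^{s_j}|}\le\frac{|E_x\cap[x]_j|}{|[x]_j|}\le1
\]
have integral at least $c_2/K$. This follows from \eqref{eq:total}, since $\#\{g\in A\cap S^{2s_j}:e\sim_jg\}$ is a continuous function on $\Omega$.

On finite $R$-classes we have $\varphi_j\to0$. So the union of the infinite classes has positive measure and satisfies the hypothesis of Theorem~\ref{thm:rel}. We obtain $x\in X$ and infinite sets $B,C\subset G$ such that $(bx,c^{-1}x)\in E$ for all $b\in B$ and $c\in C$. Since $c^{-1}x=(bc)^{-1}bx$ and the action is free, $BC\subset A$.
\end{proof}

In contrast to the integers \cite{KMRR}, there is no analogue for three factors.

\begin{example}\label{ex:three}
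In $F_2$ with its standard generators, fix $\ell\geq1$ and let $A$ be the set of $x$ with $j^2-\ell\le|x|\le j^2$ for some $j$. Its upper density is at least $1-3^{-\ell}$. Suppose that $BCD\subset A$ with $B$ and $D$ infinite and $C$ nonempty. We show that $C$ is finite.

Choose $b_n\in B$ and $d_n\in D$ such that $b_n^{-1}$ and $d_n$ converge to ends $\xi$ and $\eta$ of the Cayley tree. Let
\[
\beta(x)=\lim_n(|b_nx|-|b_n|)=|x|-2(x|\xi)_e.
\]
For $x,x'\in CD$, the lengths $|b_nx|$ and $|b_nx'|$ eventually lie in the same interval $[j^2-\ell,j^2]$. Hence $\beta$ is bounded on $CD$. This forces $cd_n\to\xi$, that is, $c\eta=\xi$, for every $c\in C$. So $C$ lies in one right coset of the stabilizer of $\xi$. An element $g$ of that stabilizer satisfies $\beta(gx)=\beta(x)+\chi(g)$, where $\chi$ is a homomorphism to $\Z$. Its kernel consists of elements fixing a vertex and is therefore trivial. Since $\beta$ is bounded on $Cd_1$, the set $C$ is finite.
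\end{example}

\section{The shape of balls in Baumslag's group}\label{sec:balls}

The counterexample rests on a word metric in which almost every element of a large ball is reached by moving in one direction and then, after a single turn, in a second one.

\begin{construction}\label{con:Gamma}
For $b\in\mathbb F_5(t)$, let $\nu(b)\in\Z^3$ list the orders of the poles of $b$ at $0$, $-1$ and $\infty$. Zeros count negatively, and $\nu(0)=-\infty$ in each coordinate. We order $\Z^3$ coordinatewise, write $\vee,\wedge$ for maximum and minimum, and put $\deg w=w_1+w_2+w_3$. Let
\[
\cO=\mathbb F_5[t,t^{-1},(1+t)^{-1}],\qquad
\mathcal V=\{0,\ \pm(2,-1,-1),\ \pm(-1,2,-1),\ \pm(-1,-1,2)\}.
\]
The map $\nu$ identifies the multiplicative group $\langle t,1+t\rangle$ with $\{w:\deg w=0\}$. The group $\Lambda$ generated by $\mathcal V$ has index three in the latter.

Write $(a,b)$ for the map $z\mapsto az+b$ of $\mathbb F_5(t)$, and define the groups
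\[
\Aff=\{(a,b):\nu(a)\in\Lambda\},\qquad
\Gamma=\{(a,b)\in\Aff:a\in\langle t,1+t\rangle,\ b\in\cO\}.
\]
The metabelian group $\cO\rtimes\langle t,1+t\rangle$ is Baumslag's group modulo $5$, and it is finitely presented \cite{Bau,BNW}. So is its subgroup $\Gamma$ of index three.

For $g=(a,b)\in\Aff$, put
\[
h(g)=\nu(a),\qquad u(g)=0\vee\nu(a)\vee\nu(b).
\]
We call $(h(g),u(g))$ the \textbf{shape} of $g$. Finally, let
\[
\Sigma=\{g\in\Aff:h(g)\in\mathcal V,\ u(g)=0\vee h(g)\},\qquad S=\Sigma\cap\Gamma.
\]
\end{construction}

The map $h$ is a homomorphism. From the definitions and the ultrametric inequality,
\begin{equation}\label{eq:ultra}
u(g^{-1})=u(g)-h(g),\qquad u(gg')\le u(g)\vee(h(g)+u(g')).
\end{equation}
In particular, $\Sigma$ and $S$ are symmetric. Applying \eqref{eq:ultra} also to $g'=g^{-1}(gg')$ shows that
\begin{equation}\label{eq:equal}
u_j(gg')=h_j(g)+u_j(g')\qquad\text{whenever } h_j(g)+u_j(g')>u_j(g).
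\end{equation}
A \textbf{path} of length $n$ is a sequence $x^0=0,x^1,\dots,x^n$ in $\Lambda$ with increments in $\mathcal V$.

\begin{lemma}\label{lem:ball}
Let $n\ge1$. An element $g\in\Gamma$ lies in $S^n$ if and only if some path of length $n$ satisfies $x^n=h(g)$ and $u(g)\le x^0\vee\dots\vee x^n$. Moreover, $S$ is a finite generating set of $\Gamma$, and $|S^n|\ge(n+1)5^{2n+1}$.
\end{lemma}

\begin{proof}
Let $\cO(w)=\{b\in\cO:\nu(b)\le w\}$. This space consists of the functions $P(t)t^{-w_1}(1+t)^{-w_2}$, where $P$ is a polynomial of degree at most $\deg w$. For $\deg w\ge0$, its dimension is $\deg w+1$. Hence $S$ is finite. Since $\cO(w)\cap\cO(w')=\cO(w\wedge w')$, a dimension count gives
\[
\cO(w)+\cO(w')=\cO(w\vee w')\qquad\text{if }\deg(w\wedge w')\ge0.
\]
Fix a path, and consider the products $g_1\cdots g_n$ with $g_k\in S$ and $h(g_k)=x^k-x^{k-1}$. Their translation parts range over
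\[
\sum_{k=1}^n\cO(x^{k-1}\vee x^k)=\cO(x^0\vee\dots\vee x^n).
\]
The equality follows inductively from the preceding one, because each $x^k$ has degree zero. This proves the description of $S^n$. A path with a given endpoint can reach arbitrarily large values in all three coordinates, so $S$ generates $\Gamma$.

For $p+q=n$, take $p$ steps $(1,1,-2)$ followed by $q$ steps $(2,-1,-1)$. The endpoint and the maximum of this path are
\[
H(p,q)=(p+2q,\ p-q,\ -2p-q),\qquad U(p,q)=(p+2q,\ p,\ 0).
\]
The $n+1$ endpoints are distinct and $\deg U(p,q)=2n$. This gives the lower bound.
\end{proof}

The next lemma shows that these paths and their coordinate permutations are essentially the only efficient ones.

\begin{lemma}\label{lem:rigid}
Let $g\in S^n$ and $r=2n-\deg u(g)$. Then $r\ge0$. After a permutation of the three coordinates, there are integers $p,q\ge0$ with $n-r\le p+q\le n$ and
\[
\|h(g)-H(p,q)\|_\infty\le2r,\qquad\|u(g)-U(p,q)\|_\infty\le3r.
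\]
\end{lemma}

\begin{proof}
Take a path as in Lemma~\ref{lem:ball}, and let $M$ be its maximum. Choose times $k_i$ with $x^{k_i}_i=M_i$. Since $\mathcal V$ is invariant under coordinate permutations, we may assume $k_3\le k_2\le k_1$. As $\deg x^{k_2}=0$,
\[
\deg M=(x^{k_3}_3-x^{k_2}_3)+(x^{k_1}_1-x^{k_2}_1).
\]
Let $p$ count the steps $(1,1,-2)$ between times $k_3$ and $k_2$, and let $q$ count the steps $(2,-1,-1)$ between times $k_2$ and $k_1$. Each of these steps contributes $2$ to the right-hand side. Every other step contributes at most $1$. Therefore
\[
2n-r=\deg u(g)\le\deg M\le n+p+q\le2n.
\]
So $r\ge0$, there are at most $r$ other steps, and $\|M-u(g)\|_\infty\le r$.

Each step has norm at most $2$. Hence $x^{k_3}$ is within $2r$ of $0$, the point $x^{k_2}$ is within $2r$ of $p(1,1,-2)$, and both $x^{k_1}$ and $x^n$ are within $2r$ of $H(p,q)$. In particular, $\|M-U(p,q)\|_\infty\le2r$, and the lemma follows.
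\end{proof}

For $\ell,T\ge0$, call a shape $(h,u)$ \textbf{$(\ell,T)$-regular} if, for some ordering $(i,j,k)$ of the coordinates,
\begin{equation}\label{eq:regular}
h_i-h_j\ge T,\qquad h_j-h_k\ge T,\qquad|3u_j-(h_j-h_k)|\le13\ell.
\end{equation}

\begin{corollary}\label{cor:typical}
For every $\varepsilon>0$ there is $\ell$ such that, for all large $n$, at least $(1-\varepsilon)|S^n|$ elements of $S^n$ have $(\ell,\sqrt n)$-regular shape.
\end{corollary}

\begin{proof}
Fix $r$ in Lemma~\ref{lem:rigid}. There are at most $6(n+1)(r+1)$ choices of the permutation and of $(p,q)$. Each allows at most $(6r+1)^6$ shapes, and each shape belongs to at most $5^{2n-r+1}$ elements of $\Gamma$. By Lemma~\ref{lem:ball}, the proportion of $S^n$ with this value of $r$ is at most $6(6r+1)^75^{-r}$. Choose $\ell$ so that the sum of these bounds over $r>\ell$ is less than $\varepsilon/2$.

By the same count, the elements with $r\le\ell$ and $\min(p,q)\le\sqrt n+2\ell$ have proportion $O_\ell(n^{-1/2})$. For every remaining element, in the coordinates of Lemma~\ref{lem:rigid},
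\[
|h_1-h_2-3q|\le4\ell,\qquad|h_2-h_3-3p|\le4\ell,\qquad|u_2-p|\le3\ell.
\]
These inequalities imply \eqref{eq:regular} with $T=\sqrt n$.
\end{proof}

\section{Dense sets without infinite product sets}\label{sec:negative}

Let $G$ be a group with a generating set $S_G$. We say that $(G,S_G)$ is \textbf{modelled on $\Gamma$} if there is a homomorphism $\phi\colon G\to\Aff$ such that, for every $n\ge1$, the shape of $\phi(g)$ for uniform $g\in S_G^n$ has the same distribution as the shape of a uniform element of $S^n$. For example, if $H$ has a generating set $S_H$, then $(\Gamma\times H,\ S\times S_H)$ is modelled on $\Gamma$, since its balls are $S^n\times S_H^n$.

\begin{theorem}\label{thm:counter}
If $(G,S_G)$ is modelled on $\Gamma$ and $\varepsilon>0$, then some $A\subset G$ of lower density at least $1-\varepsilon$ contains no infinite product set.
\end{theorem}

\begin{proof}
We write $h,u$ also for $h\circ\phi,\ u\circ\phi$. Take $\ell$ from Corollary~\ref{cor:typical}, and set
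\[
A=\{g\in G:(h(g),u(g))\text{ is }(\ell,\sqrt{|g|})\text{-regular}\}.
\]
The lower density of $A$ is at least $1-\varepsilon$. Along any sequence of distinct elements of $A$, all differences between coordinates of $h$ tend to infinity in absolute value.

Suppose that $BC\subset A$ with $B$ and $C$ infinite. Fix $b_0\in B$ and $c_0\in C$. Let $b\in B$ be arbitrary, and put $x=bb_0^{-1}$. Choose distinct elements $y_n\in b_0C$ that satisfy \eqref{eq:regular} with one and the same ordering $(i,j,k)$. The elements $xy_n$ also lie in $A$. Since $h(xy_n)=h(x)+h(y_n)$, their ordering is again $(i,j,k)$ for large $n$.

By \eqref{eq:regular}, $u_j(y_n)\to\infty$. So \eqref{eq:equal} gives $u_j(xy_n)=h_j(x)+u_j(y_n)$ for large $n$. Comparing the last inequality of \eqref{eq:regular} for $xy_n$ and for $y_n$, and using $\deg h(x)=0$, we obtain
\[
|h_j(x)-h_i(x)|=|3h_j(x)-(h_j(x)-h_k(x))|\le26\ell.
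\]
Thus, for every $b\in B$, two coordinates of $h(bb_0^{-1})=h(bc_0)-h(b_0c_0)$ differ by at most $26\ell$. This is impossible, because $Bc_0$ is an infinite subset of $A$.
\end{proof}

The group $\Gamma\times F_2$ already answers the question of \cite{MRR}. To remove the amenable normal subgroup, we use a commensurating HNN extension, in the spirit of the groups of Leary and Minasyan \cite{LM}.

\begin{proof}[Proof of Theorem A]
Let $\mathsf K=\{g\in\Aff:h(g)=u(g)=0\}$. By \eqref{eq:ultra}, this is a subgroup, and multiplication by $\mathsf K$ on either side preserves shapes.

We claim that $\Aff=\Gamma\mathsf K=\mathsf K\Gamma$. Given $(a,b)\in\Aff$, choose $a_0\in\langle t,1+t\rangle$ with $\nu(a_0)=\nu(a)$. By partial fractions, there is $b_0\in\cO$ with $\nu(b/a_0-b_0)\le0$. Then
\[
(a_0,a_0b_0)^{-1}(a,b)=(a/a_0,\ b/a_0-b_0)\in\mathsf K.
\]
This proves $\Aff=\Gamma\mathsf K$, and inversion gives the other equality. It follows that $\Sigma=S\mathsf K$. Since $\mathsf K\Sigma=\Sigma$ and $S(\Gamma\cap\mathsf K)=S$, we obtain
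\begin{equation}\label{eq:Sigma}
\Sigma^n=S^n\mathsf K,\qquad\Sigma^n\cap\Gamma=S^n\qquad(n\ge1).
\end{equation}

\emph{The group.} For $c=1,2$, the subgroup $\Gamma_c=\{(a,b)\in\Gamma:b\in(t-c)\cO\}$ has index five in $\Gamma$. The element $\rho=(\frac{t-1}{t-2},0)$ lies in $\mathsf K$ and conjugates $\Gamma_2$ onto $\Gamma_1$. Let
\[
G=\langle\,\Gamma,\ \tau\mid\tau\gamma\tau^{-1}=\rho\gamma\rho^{-1}\ \ (\gamma\in\Gamma_2)\,\rangle.
\]
This group is finitely presented, since $\Gamma$ is finitely presented and $\Gamma_2$ is finitely generated. Let $\phi\colon G\to\Aff$ be the identity on $\Gamma$ and send $\tau$ to $\rho$.

The group $G$ acts vertex-transitively and without inversions on its Bass--Serre tree $T$. The base vertex $o$ has stabilizer $\Gamma$, and its ten neighbours form two $\Gamma$-orbits of size five.

\emph{The balls.} Since $\Aff=\mathsf K\Gamma$, for each vertex $w$ we can choose $k_w\in G$ with $k_wo=w$ and $\phi(k_w)\in\mathsf K$. Every element of $G$ is uniquely of the form $k_w\gamma$ with $\gamma\in\Gamma$, and $\phi(k_w\gamma)$ has the shape of $\gamma$. By \eqref{eq:Sigma}, for $n\geq1$,
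\[
Q_n:=\{g\in G:\phi(g)\in\Sigma^n,\ d_T(o,go)\le n\}
=\{k_w\gamma:d_T(o,w)\le n,\ \gamma\in S^n\}.
\]
Put $S_G=Q_1$. This set is finite and symmetric and contains $e$. Clearly $S_G^n\subset Q_n$.

Conversely, let $g\in Q_{n+1}$ with $n\ge1$, and write $\phi(g)=\sigma\sigma'$ with $\sigma\in\Sigma$ and $\sigma'\in\Sigma^n$. Choose $w$ with $d_T(o,w)\le1$ and $d_T(w,go)\le n$. As $\Aff=\Gamma\mathsf K$, some $s\in k_w\Gamma$ has $\phi(s)\in\sigma\mathsf K$. Then $s\in S_G$ and $s^{-1}g\in Q_n$. By induction, $S_G^n=Q_n$ for all $n\geq1$. Hence $S_G$ generates $G$, the pair $(G,S_G)$ is modelled on $\Gamma$, and Theorem~\ref{thm:counter} applies.

\emph{Amenable normal subgroups.} Let $N\trianglelefteq G$ be amenable. A group without non-abelian free subgroups that acts on a locally finite tree without inversions fixes a vertex or preserves a set of one or two ends \cite{PV}.

Suppose that $N$ fixes no vertex. The ends whose $N$-orbit has at most two points then form a nonempty $G$-invariant set. This set has at most two elements. Otherwise $N$ would preserve a finite set of at least three ends, hence the finite nonempty set of branch vertices of its convex hull, and so would fix a vertex. The rays from $o$ to these ends now give a $\Gamma$-invariant set of one or two neighbours of $o$, a contradiction.

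So $N$ fixes a vertex. By normality it fixes every vertex, and $N\subset\Gamma$. The translations in $N$ form a subgroup $J\subset\cO$ with $\frac{t-1}{t-2}J=J$. Its elements vanish to arbitrarily high order at $t=1$, so $J=0$. If $(a,b)\in N$, its commutator with $(1,1)$ is the translation $(1,a-1)\in N$. Thus $a=1$, and then $b=0$. Therefore $N$ is trivial.
\end{proof}

\begin{corollary}\label{cor:gen}
The statement that every set of positive upper density in $\Gamma\times F_2$ contains an infinite product set is false for one generating set and true for another.
\end{corollary}

\begin{proof}
Let $S_0$ be the standard generating set of $F_2$. For $S\times S_0$, the statement is false by Theorem~\ref{thm:counter}.

Now use $(S\times\{e\})\cup(\{e\}\times S_0^m)$, where $3^m\ge2|S|$. The ball of radius $n$ consists of the pairs $(\gamma,x)$ with $|\gamma|\le n$ and $x\in S_0^{m(n-|\gamma|)}$. Since $|S_0^{k+1}|\ge3|S_0^k|$, the pairs with $|\gamma|=k$ have proportion at most $|S|^k3^{-mk}\le2^{-k}$. So if $A$ has positive upper density, some fibre $\{x:(\gamma,x)\in A\}$ has positive upper density in $F_2$. By Theorem B, this fibre contains an infinite product set $BC$. Then $(\{\gamma\}\times B)(\{e\}\times C)\subset A$.
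\end{proof}

\begin{remark}\label{rem:one}
One cannot take $\varepsilon=0$ in Theorem A. Let $A$ have upper density one in any infinite group with generating set $S$, and let $B,C\subset S^r$ satisfy $BC\subset A$. At most $|B||S^n\setminus A|$ elements $x\in S^{n-r}$ fail to satisfy $Bx\subset A$. Since $|S^n|\le|S^r||S^{n-r}|$, their proportion tends to zero along a subsequence. So $C$ can be enlarged, and likewise $B$. Alternating these steps produces an infinite product set in $A$.
\end{remark}

\begin{thebibliography}{99}

\bibitem{Bal} S.~Balasubramanya, \emph{Acylindrical group actions on quasi-trees}, Algebr. Geom. Topol. 17 (2017); arXiv:1602.03941.

\bibitem{BNW} L.~Bartholdi, M.~Neuhauser and W.~Woess, \emph{Horocyclic products of trees}, J. Eur. Math. Soc. 10 (2008); arXiv:math/0601417.

\bibitem{Bau} G.~Baumslag, \emph{A finitely presented metabelian group with a free abelian derived group of infinite rank}, Proc. Amer. Math. Soc. 35 (1972).

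\bibitem{BS} I.~Benjamini and O.~Schramm, \emph{Recurrence of distributional limits of finite planar graphs}, Electron. J. Probab. 6 (2001).

\bibitem{Bj} M.~Bj\"orklund, \emph{Product set phenomena for measured groups}, arXiv:1606.00616.

\bibitem{BF} M.~Bj\"orklund and A.~Fish, \emph{Product set phenomena for countable groups}, Adv. Math. 275 (2015); arXiv:1309.4262.

\bibitem{BN} L.~Bowen and A.~Nevo, \emph{Geometric covering arguments and ergodic theorems for free groups}, Enseign. Math. 59 (2013).

\bibitem{CM} D.~Charamaras and A.~Mountakis, \emph{Finding product sets in some classes of amenable groups}, arXiv:2402.07779.

\bibitem{Ed} N.~Edeko, \emph{The Furstenberg--Zimmer structure theorem for stationary random walks}, arXiv preprint, 2022.

\bibitem{Fuj} K.~Fujiwara, \emph{The rates of growth in an acylindrically hyperbolic group}, arXiv:2103.01430.

\bibitem{FS} K.~Fujiwara and Z.~Sela, \emph{The rates of growth in a hyperbolic group}, Invent. Math. 233 (2023).

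\bibitem{Host} B.~Host, \emph{A short proof of a conjecture of Erd\H{o}s proved by Moreira, Richter and Robertson}, Discrete Anal. 2019:19.

\bibitem{Hut} T.~Hutchcroft, \emph{Percolation on hyperbolic graphs}, Geom. Funct. Anal. 29 (2019).

\bibitem{Kerr} A.~Kerr, \emph{Tree approximation in quasi-trees}, Groups Geom. Dyn. 17 (2023); arXiv:2012.10741.

\bibitem{KMRR} B.~Kra, J.~Moreira, F.~K.~Richter and D.~Robertson, \emph{Infinite sumsets in sets with positive density}, J. Amer. Math. Soc. 37 (2024), 637--682.

\bibitem{KMRRshort} B.~Kra, J.~Moreira, F.~K.~Richter and D.~Robertson, \emph{A short proof of Erd\H{o}s's $B+C$ conjecture}, arXiv:2603.27258.

\bibitem{LM} I.~Leary and A.~Minasyan, \emph{Commensurating HNN extensions: nonpositive curvature and biautomaticity}, Geom. Topol. 25 (2021).

\bibitem{LiSu} S.~Li and Y.~Su, \emph{Solutions to several problems on infinite sumset configurations}, arXiv:2610.39637.

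\bibitem{MPP} A.~Martin-Pizarro and D.~Palac\'in, \emph{Infinite sumsets via model theory}, arXiv:2611.11543.

\bibitem{MRR} J.~Moreira, F.~K.~Richter and D.~Robertson, \emph{A proof of a sumset conjecture of Erd\H{o}s}, Ann. of Math. 189 (2019), 605--652.

\bibitem{Osin} D.~Osin, \emph{Acylindrically hyperbolic groups}, Trans. Amer. Math. Soc. 368 (2016).

\bibitem{PV} I.~Pays and A.~Valette, \emph{Sous-groupes libres dans les groupes d'automorphismes d'arbres}, Enseign. Math. 37 (1991).

\bibitem{Yang} W.~Yang, \emph{Statistically convex-cocompact actions of groups with contracting elements}, Int. Math. Res. Not. (2019).

\bibitem{ZZ} H.~Zhang and Y.~Zhuge, \emph{Infinite sets with monochromatic sums and products}, arXiv:2612.32334.

\end{thebibliography}

\end{document}
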